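\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\M}{\mathbb M}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Rot}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\title{The joint small mass and small friction limit\\ in a varying magnetic field}
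\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A charged particle of mass $\mu$ moves in the plane under a magnetic field of variable intensity $\la$, a friction $\e$ and a noise. Cerrai, Wehr and Zhu proved that if first $\mu$ and then $\e$ are sent to zero, the slow motion converges to a diffusion on the graph of the level curves of $\la$. We let the two parameters vanish together and show that the limit depends on $\ka=\lim\mu/\e^2\in[0,\infty]$. Their process corresponds to $\ka=0$. For $\ka>0$ the averaging measures and the gluing conditions change, and a new drift involving $\Delta\log\la$ appears. The result covers $\mu=c\,\e^\alpha$ for every $\alpha>1$, and this range of exponents is optimal.
\end{abstract}

\section{Introduction}

We consider the equation
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\mu\,\ddot q_{\mu,\e}(t)=b(q_{\mu,\e}(t))-\left[\la(q_{\mu,\e}(t))A+\e I\right]\dot q_{\mu,\e}(t)+\si(q_{\mu,\e}(t))\,\dot w(t),\\[2mm]
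q_{\mu,\e}(0)=q_0\in\R^2,\qquad \dot q_{\mu,\e}(0)=p_0\in\R^2,
\end{array}\right.
\end{equation}
for a charged particle of mass $\mu$, subject to a force $b$, a magnetic field of intensity $\la>0$ and a friction $\e$. Here $w$ is a standard Brownian motion in $\R^2$, $\si$ takes values in $\R^{2\times2}$, and
\[A=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\]
Our aim is to describe $q_{\mu,\e}$ when both $\mu$ and $\e$ are small.

\medskip

For a fixed positive friction, the position converges as $\mu\to0$ to the solution of a first order equation. This is the Smoluchowski-Kramers approximation; see \cite{f} for constant friction and \cite{hmdvw} for a variable friction matrix. The approximation breaks down when $\e=0$, and regularizations were studied in \cite{cf} for a constant field and in \cite{lee,cwz} for a variable one.

In \cite{cwz}, Cerrai, Wehr and Zhu observed that the small mass limit $q_\e$ of \eqref{eq} has the large drift $\e^{-1}\beta_0V$, where
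\[\beta_0=\frac14\Tr[\si\si^\star],\qquad V=\frac{\nabla^\perp\la}{\la^2},\qquad\nabla^\perp=A\nabla.\]
Let $\Pi$ be the projection of $\R^2$ onto the graph $\Gamma$ whose points are the connected components of the level sets of $\la$. Using Zhu's extension \cite{zhu} of the Freidlin-Wentzell theorem \cite[Chapter 8]{fw}, they proved that $\Pi(q_\e)$ converges to a diffusion on $\Gamma$ as $\e\to0$.

This is an iterated limit. It does not tell how small the mass has to be in terms of the friction, nor what happens for larger masses. Joint limits are known when the second parameter is the correlation time of the noise and the friction stays positive \cite{kps,cfx}. As far as we know, the joint limit in \eqref{eq} has not been determined.

\medskip

The answer comes from comparing three short times. The particle gyrates in a time of order $\mu$. The center of gyration moves along a level curve of $\la$ with velocity $\e^{-1}rV$, where $r=\mu\e|\dot q_{\mu,\e}|^2/2$ is the rescaled kinetic energy, and so completes a turn in a time of order $\e$. Finally, $r$ relaxes to a local equilibrium with mean $\beta_0$ in a time of order $\mu/\e$. Thus the energy is in local equilibrium along the curve only if
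\[\ka=\lim\frac{\mu}{\e^2}\]
is zero. Comparisons of this kind are familiar from the collisionality regimes of plasma transport \cite{hs}.

We prove in Theorem \ref{main} that $\Pi(q_{\mu,\e})$ converges to a diffusion $Y^\ka$ on $\Gamma$, for each $\ka\in[0,\infty]$. The process $Y^0$ is the one found in \cite{cwz}. In general, $\beta_0$ has to be replaced, in the averaging measures and in the gluing conditions, by an effective energy $\beta_\ka$ which depends on the values of $\beta_0$ along the whole orbit. In addition, the drift contains the average of
\[(\beta_0-\beta_\ka)\,\frac{\Delta\log\la}{2\la}.\]
For $\mu=c\,\e^\alpha$ the description is complete. The limit is $Y^0$ if $\alpha>2$, $Y^c$ if $\alpha=2$, and $Y^\infty$ if $1<\alpha<2$, while tightness fails if $0<\alpha\leq1$.

For general scalings we need $\mu\leq\e^{1+\eta}$ for some $\eta>0$. When $\la$ has saddles, we also leave open the case in which $\mu/\e^2$ diverges no faster than a power of $|\log\e|$. Compared with \cite{cwz}, we assume in addition that $\la$ is smooth and $\si$ is invertible, and we drop the lower bounds on $|\nabla\la|$ and $\Delta\la$ at infinity.

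\medskip

In Section \ref{s2} we construct a center of gyration at which $\la$ is conserved to arbitrarily high order. Adiabatic invariants of all orders are classical \cite{kr,lj,rv}; we give a direct proof of the version we need, which is global and includes the critical points. Section \ref{s3} contains the a priori bounds, and Section \ref{s4} studies the energy along an orbit. In Section \ref{s5} we pass to the limit by means of occupation measures, in the spirit of \cite{ku}.

The main difficulty lies at the saddles. In \cite{fw,zhu}, and in Yan's theorem \cite{yan} on Hamiltonian systems driven by an autonomous fast diffusion, the gluing conditions come from an explicit invariant measure, possibly after a Girsanov transformation. We have no such measure here. Instead we rescale the occupation measure near the separatrix and prove a Liouville theorem for its limit. Boundary layer equations of this type go back to Childress \cite{ch}, and Sowers \cite{so} used them to obtain gluing conditions for planar diffusions.

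\section{The guiding center of the regularized problem}\label{s2}

The following conditions are in force throughout the paper.

\begin{Hypothesis}\label{H1}
\begin{enumerate}
\item $b$ and $\si$ are Lipschitz-continuous, and $\si(x)$ is invertible for every $x$.
\item $\la$ is of class $C^\infty$, $D^2\la$ is bounded, and $\la(x)\geq c\,(1+|x|^2)$ for some $c>0$.
\item $\la$ has finitely many critical points. They are non-degenerate and have distinct critical values.
\end{enumerate}
\end{Hypothesis}

By \cite[Theorem 2.1]{cwz}, equation \eqref{eq} then has a unique global solution.

\begin{Hypothesis}\label{H2}
The mass $\mu=\mu(\e)>0$ satisfies the following conditions as $\e\to0$.
\begin{enumerate}
\item $\mu\leq\e^{1+\eta}$ for some $\eta>0$, and $\ka_\e:=\mu/\e^2\to\ka\in[0,\infty]$.
\item If $\ka=\infty$ and $\la$ has a saddle point, then $\ka_\e/|\log\e|^k\to\infty$ for every $k$.
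\end{enumerate}
\end{Hypothesis}

We write $Vf=\langle V,\nabla_xf\rangle$ and set
\[\Sigma=-\frac{A\si}{\la},\qquad B=-\frac{Ab}{\la}+\frac1{\la^3}\Big(\frac12\si\si^\star-3\beta_0I\Big)\nabla\la,\]
\[g=|\Sigma^\star\nabla\la|^2,\qquad \mathcal G\la=\langle B,\nabla\la\rangle+\frac12\Tr[\Sigma\Sigma^\star D^2\la],\qquad\Upsilon=\frac{\Delta\log\la}{2\la}.\]
On compact sets, $g$ is comparable to $|\nabla\la|^2$. The generator of $q=q_{\mu,\e}$ and $v=\mu\dot q$ is
\begin{equation}\label{gen}
\frac1\mu\D-\frac\e\mu\langle v,\nabla_v\rangle+\langle b,\nabla_v\rangle+\frac12\Tr[\si\si^\star D_v^2],\qquad \D=\langle v,\nabla_q\rangle+\la(q)\Rot,
\end{equation}
where $\Rot=-\langle Av,\nabla_v\rangle$ generates the rotations of $v$. We denote by $[\,\cdot\,]$ the mean over these rotations, and by $O_k$ any smooth function of $(q,v)$ that is $O(|v|^k)$, locally uniformly. The operator $\D$ preserves the class $O_k$, and $\D|v|^2=0$.

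\begin{Lemma}\label{nf}
For every $N\geq5$ there exist smooth mappings $\Xi:\R^4\to\R^2$, $\Omega:\R^4\to\R$ and $U:\R^2\to\R^2$ such that
\begin{equation}\label{nf1}
\Xi=q-\frac{Av}{\la}+\Xi_2+O_3,\qquad \Xi_2(q,v)=\frac{\langle v,\nabla\la\rangle v}{2\la^3}+|v|^2U(q),
\end{equation}
\begin{equation}\label{nf2}
\D\Xi=\Omega\,V(\Xi)+O_N,\qquad\Omega=\frac{|v|^2}2+O_3.
\end{equation}
Moreover, $\Upsilon_0:=4\langle U,\nabla\la\rangle+3\la^{-3}|\nabla\la|^2-\Upsilon$ satisfies $V\Upsilon_0=0$.
\end{Lemma}

\begin{proof}
Near a critical point, $\partial_1\la$ and $\partial_2\la$ are coordinates. Together with a partition of unity, this gives two division properties. A smooth function vanishing at the critical points equals $\langle\nabla\la,U\rangle$ with $U$ smooth. A smooth vector field orthogonal to $\nabla\la$ is a smooth multiple of $\nabla^\perp\la$.

Since $\Rot(Av)=v$ and $\Rot(\langle v,n\rangle v)=|v|^2An-2\langle v,n\rangle Av$ for $n\in\R^2$, every $\Xi$ of the form \eqref{nf1} satisfies
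\begin{equation}\label{nf3}
\D\Xi=\tfrac12|v|^2V(q)+O_3.
\end{equation}
Hence $h=\la(\Xi)$ satisfies $\D h=O_3$. Suppose that $\D h=E_k+O_{k+1}$, where $E_k$ is a homogeneous polynomial in $v$ of degree $k\geq3$. We remove $E_k$ in two steps, preserving the form \eqref{nf1}.

{\em Step 1: the mean of $E_k$.} It vanishes if $k$ is odd. If $k$ is even, write $[E_k]=|v|^k\bar E(q)$. For every smooth $F$ we have $[F'(h)\D h]=\dv_q[vF(h)]$. The terms of degree $k$ give
\[F'(\la)\bar E=\dv\sum_{j=1}^{k-1}F^{(j)}(\la)W_j,\]
where $|v|^kW_j(q)$ is the part of degree $k$ of $[v(h-\la)^j]/j!$. As $F$ is arbitrary, with $W_k=0$ we get
\[\bar E=\dv W_1,\qquad \dv W_{j+1}+\langle W_j,\nabla\la\rangle=0,\quad1\leq j<k.\]
We claim that $\dv W_j=\langle\nabla^\perp\la,\nabla\phi_j\rangle$ with $\phi_j$ smooth. This is trivial for $j=k$. If it holds for $j+1$, then $W_j-\nabla^\perp\phi_{j+1}$ is orthogonal to $\nabla\la$. It therefore equals $\phi_j\nabla^\perp\la$ for some smooth $\phi_j$, and the claim holds for $j$.

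It follows that $\bar E=-\frac12V\phi$, with $\phi=-2\la^2\phi_1$. Since the critical values are distinct, we can subtract from $\phi$ a function of $\la$ so that it vanishes at the critical points. Then $\phi=\langle\nabla\la,\tilde U\rangle$. Replace $\Xi$ by $\Xi+|v|^{k-2}\tilde U(\Xi)$. This adds to $h$ a term $|v|^{k-2}\tilde\phi(\Xi,|v|^{k-2})$, with $\tilde\phi$ smooth and $\tilde\phi(\cdot,0)=\phi$. By \eqref{nf3}, it adds $\frac12|v|^kV\phi+O_{k+1}$ to $\D h$. So we may assume that $[E_k]=0$.

{\em Step 2: the rest of $E_k$.} Let $x$ be a critical point. For small $v$, the equation $\Xi(q,v)=x$ has a solution $q=x+O(|v|)$, at which $\D h=\langle\nabla\la(\Xi),\D\Xi\rangle=0$. Hence $E_k(x,\cdot)=0$. Since $\Rot$ is invertible on homogeneous polynomials of mean zero, we can write $E_k=\langle\nabla\la,\Rot T_k\rangle$, with $T_k$ homogeneous of degree $k$. Replacing $\Xi$ by $\Xi-T_k/\la$, we get $\D h=O_{k+1}$.

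After finitely many iterations, $\D h=O_N$. By successive Taylor expansions, write $\D\Xi=\sum_{2\leq k<N}Y_k(\Xi,v)+O_N$, with $Y_k(x,\cdot)$ homogeneous of degree $k$. Each $Y_k$ must be orthogonal to $\nabla\la$, and is therefore a smooth multiple of $V$. This proves \eqref{nf2}.

{\em Step 3: the function $\Upsilon_0$.} Let $h_k$ be the part of degree $k$ of $h$, and put $P=|\nabla\la|^2$ and $\phi=\langle U,\nabla\la\rangle$. Then $h_2=\langle Qv,v\rangle$, where
\[Q=\frac{\nabla\la\otimes\nabla\la}{2\la^3}+\frac{\Delta\la\,I-D^2\la}{2\la^2}+\phi I.\]
As $N\geq5$, we have $\langle v,\nabla_qh_k\rangle+\la\Rot h_{k+1}=0$ for $k=2,3$. The second equation gives $\dv[vh_3]=0$. The first gives
\[[vh_3]=-[Av\,\Rot h_3]=\frac1\la[Av\,\langle v,\nabla_qh_2\rangle]=\frac{|v|^4}{8\la}A\,(\nabla\Tr Q+2\dv Q).\]
Now $2\dv Q=\la^{-3}(\frac32\nabla P-\Delta\la\nabla\la)-3\la^{-4}P\nabla\la+2\nabla\phi$. Hence $\nabla\Tr Q+2\dv Q=\nabla S_1+S_2\nabla\la$, with
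\[S_1=4\phi+\frac{2P}{\la^3}+\frac{\Delta\la}{2\la^2},\qquad S_2=\frac{3P}{2\la^4}-\frac{\Delta\la}{\la^3}.\]
The condition $\dv[vh_3]=0$ becomes $V(S_1+\la S_2)=0$, and $S_1+\la S_2=\Upsilon_0$.
\end{proof}

We fix $N\geq5$ with $N>2+4/\eta$ and define
\[\delta=\sqrt{\mu/\e},\qquad u=v/\delta,\qquad r=|u|^2/2,\qquad X=\Xi(q,v)+\e H^\e(q)v,\]
where $H^\e=(\la^2+\e^2)^{-1}(I+\e A/\la)$. We also fix $T>0$ and $R>\la(q_0)$, and put
\[\tau=T\wedge\inf\{t:\ \la(q(t))\geq R\ \text{ or }\ |v(t)|\geq\sqrt\delta\}.\]
From now on $\e$ is small and processes are considered on $[0,\tau]$. The symbols $O(\cdot)$ and $o(1)$ refer to deterministic bounds. The positive constants $c,C$ may depend on $R$ and $T$, but not on $\e$. We denote by $\A\Theta$ the drift of an It\^o process $\Theta$. Finally, $\chi$ is a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, with $\chi'<0$ in between.

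\begin{Lemma}\label{red}
We have $X=q+o(1)$ and
\begin{align}
dX&=\e^{-1}(1+o(1))\,r\,V(X)\,dt+O(1+r)\,dt+(\Sigma(X)+o(1))\,dw,\label{dX}\\
dr&=\delta^{-2}\left(2\beta_0(X)-2r+o(1)\right)dt+\delta^{-1}\langle u,\si(q)\,dw\rangle,\label{dr}
\end{align}
where the factor $1+o(1)$ in \eqref{dX} is a scalar. Moreover, $\A\la(X)=J(X,u)+o(1)(1+r)$, where $J$ is continuous, $|J|\leq C(1+r)$, and
\begin{equation}\label{J}
[J]=\mathcal G\la+(\beta_0-r)(\Upsilon+\Upsilon_0).
\end{equation}
\end{Lemma}

\begin{proof}
Equation \eqref{dr} and the diffusion coefficient in \eqref{dX} follow directly from It\^o's formula. Apply \eqref{gen} to $X$. Since $H^\e(\la A+\e I)=A/\la$, the terms of order $\e/\mu$ that are linear in $v$ cancel. The remaining terms of order $\e/\mu$ add up to
\[-2\Xi_2(q,u)+\langle u,\nabla\la^{-2}\rangle u+o(1)\,r.\]
The last two operators in \eqref{gen} give $-Ab/\la+\frac12\la^{-3}\si\si^\star\nabla\la+4\beta_0U+o(1)$. Therefore
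\[\A X=\frac1\mu\D\Xi+B+\frac3{\la^3}\big(\beta_0\nabla\la-\langle u,\nabla\la\rangle u\big)+4(\beta_0-r)U+o(1)(1+r).\]
We have $|v|^N/\mu\leq2r\delta^{(N-2)/2}/\e=o(1)\,r$ and $X-\Xi=o(\e)$. So, by \eqref{nf2}, the first term is $\e^{-1}(1+o(1))\,rV(X)+o(1)\,r$. This gives \eqref{dX}, and \eqref{J} follows from $[u\otimes u]=rI$.
\end{proof}

\section{Bounds for the energy and for the time spent near a saddle}\label{s3}

\begin{Lemma}\label{en}
There exist $\theta>0$ and $\nu\in(1/2,1)$ with the following property. If an It\^o process $W$ satisfies
\[0<W\leq C,\qquad\delta^2|\A W|\leq(C+\theta r/4)W,\qquad\delta^2d\langle W\rangle\leq CW^2dt,\]
then
\begin{equation}\label{en1}
\E\int_0^\tau(e^{\theta r}+r^{-\nu})W\,dt\leq C\Big(\E\int_0^\tau W\,dt+\delta\Big).
\end{equation}
Moreover, $\Pro(|v(\tau)|=\sqrt\delta)\to0$.
\end{Lemma}

\begin{proof}
For small $\theta$, \eqref{dr} gives $\delta^2\A e^{\theta r}\leq(C-\theta r)e^{\theta r}$. The covariation with $W$ contributes $O(\sqrt r)e^{\theta r}W$, so that $\delta^2\A(e^{\theta r}W)\leq(C-e^{\theta r})W$. Since $r(0)\to0$, this bounds the first term in \eqref{en1}. With $W=1$ it also gives $\E e^{\theta r(\tau)}\leq C\delta^{-2}$. The last statement follows, because $|v|=\sqrt\delta$ means $r=1/(2\delta)$.

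Let $s_1\leq s_2$ be the eigenvalues of $\si\si^\star(q)$. For every $\iota\in(0,1)$,
\[\delta^2\A(r+\iota)^{1-\nu}\geq(1-\nu)(r+\iota)^{-\nu}\Big(\frac{s_1+s_2}2-\nu s_2-2r+o(1)\Big).\]
If $\nu>1/2$ is close enough to $1/2$, the last factor is at least $c-2r$. The covariation with $W$ contributes $O((r+\iota)^{1/2-\nu})W$. Hence
\[\delta^2\A\big((r+\iota)^{1-\nu}W\big)\geq\big(c(r+\iota)^{-\nu}-C(1+r)^2\big)W.\]
We integrate, use $r\leq1/\delta$ and the exponential bound, and let $\iota\to0$.
\end{proof}

Let $h=\la(X)-z_0$, with $z_0$ constant. By Lemma \ref{red}, $|\A h|\leq C(1+r)$ and $d\langle h\rangle=(1+o(1))g(X)\,dt$. By Tanaka's formula and \eqref{en1}, the local times $L^z$ of $h$ satisfy $\sup_z\E L^z_\tau\leq C$. Thus
\begin{equation}\label{lt}
\E\int_0^\tau F(h)\,g(X)\,dt\leq C\int_\R F(z)\,dz,\qquad F\geq0.
\end{equation}
This gives no information at a saddle point $x_0$, where $g$ vanishes. When such a point is under consideration, we take $z_0=\la(x_0)$. Near $x_0$ we use Morse coordinates $\xi=(\xi_1,\xi_2)$, $|\xi|<1/2$, such that
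\[\la-\la(x_0)=\xi_1\xi_2,\qquad V\xi_1=\omega\,\xi_1,\qquad V\xi_2=-\omega\,\xi_2,\]
for a smooth function $\omega\geq c$. We put $\chi_\varrho=\chi(|\xi|/\varrho)$ and $\ell_0=\sqrt\e\vee\delta$.

\begin{Lemma}\label{sad}
Let $x_0$ be a saddle point. For $\ell_0\leq\ell\leq1/2$,
\begin{equation}\label{sad1}
\E\int_0^\tau(e^{\theta r}+r^{-\nu})\sech(h/\ell)\,dt\leq C\ell\log^2\ell.
\end{equation}
If $\ka<\infty$, there is $c_0>0$ such that, for all $a>0$ and $|z|\leq c_0$,
\begin{equation}\label{sad2}
\E\int_0^\tau(e^{\theta r}+r^{-\nu})\,|X-x_0|^a\,\one_{\{|h-z|\leq2\sqrt\e\}}\,dt\leq C_a\sqrt\e.
\end{equation}
\end{Lemma}

\begin{proof}
Let $2c_0$ be smaller than the gaps between critical values, and let $|z|\leq c_0$. We take either $a=0$ or, when $\ka<\infty$, a small $a\in(0,1/2]$. For $K\geq1$ set
\[\zeta=(|X-x_0|^2+K\e)^{a/2},\qquad\psi=\sech\frac{h-z}\ell,\qquad M(F)=\E\int_0^\tau F(r)\,\zeta\psi\,dt.\]
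Below, $c$ and $C$ do not depend on $K$, while $o(1)$ may. The fast drift in \eqref{dX} contributes at most $Ca\ka_\e r\zeta$ to $\delta^2|\A\zeta|$. Also $\delta\leq\ell$, and $\delta\leq C\sqrt\e$ when $a>0$. So, if $a$ is small enough, Lemma \ref{en} applies to $W=\zeta\psi$ and gives
\begin{equation}\label{M}
M(e^{\theta r}+r^{-\nu})\leq C(M(1)+\ell).
\end{equation}

It remains to estimate $M(1)$. Let $G(t)=a^{-1}((t^2+K\e)^{a/2}-1)$, which for $a=0$ means $\frac12\log(t^2+K\e)$. With $\zeta_i=(\xi_i^2+K\e)^{a/2}$ and $n_i=\xi_i^2/(\xi_i^2+K\e)$, we have
\[\xi_iG'(\xi_i)=n_i\zeta_i,\qquad\sqrt{K\e}\,|G'(\xi_i)|\leq\zeta_i,\qquad(1-3n_i)\zeta_i\leq K\e\,G''(\xi_i)\leq(K\e)^{a/2}.\]
Since $\Sigma$ is invertible, \eqref{dX} yields, while $X$ is in the chart,
\begin{align*}
\e\A G(\xi_1)&\geq(cr-C/K)\,n_1\zeta_1+c\,\zeta_1/K-o(1)(1+r)\zeta,\\
-\e\A G(\xi_2)&\geq c\,r\,n_2\zeta_2-C\zeta_1/K-o(1)(1+r)\zeta.
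\end{align*}
Moreover, $\zeta$ is comparable to $\zeta_1+n_2\zeta_2$. Hence, for a small constant $c_1$, the function $G_*=G(\xi_1)-c_1G(\xi_2)$ satisfies
\begin{equation}\label{Gs}
K\e\,\A G_*\geq\big(c-C\one_{\{r\leq C/K\}}-o(1)(1+r)\big)\zeta.
\end{equation}
We have $|G_*|\leq C|\log\e|$. As $|\xi_i|\geq|h|$, we also have $|G_*|\leq C\Lambda(h)$, where $\Lambda(h)=a^{-1}\wedge(1+|\log|h||)$.

Now fix a small $\varrho$ and apply It\^o's formula to $K\e\chi_\varrho G_*\psi$, which is bounded by $C_K\ell$. Recall that $\ell^2\geq\e$, that $\zeta\geq\e^{1/4}$, and that $g\geq c$ where $\nabla\chi_\varrho\neq0$. The terms other than $\chi_\varrho\psi\,K\e\A G_*$ are then bounded by
\[C\sqrt{Kg}\,\zeta\psi+C_K(1+r)\Lambda(h)\,g\psi+o(1)(1+r)\zeta\psi.\]
Here the first term is the covariation of $G_*$ and $\psi$. By Young's inequality it is at most an arbitrarily small multiple of $\zeta\psi$ plus $C_Kg\psi$. Outside $\{\chi_\varrho=1\}$ we have $\zeta\psi\leq Cg\psi+C\ell$, because $\psi\leq C\ell$ near the other critical points. Thus \eqref{Gs} gives
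\[M(1)\leq CM(\one_{\{r\leq C/K\}})+o(1)M(1+r)+C_K\Big(\ell+\E\int_0^\tau(1+r)\Lambda(h)\,g\psi\,dt\Big).\]
By \eqref{M}, the first term on the right is at most $CK^{-\nu}(M(1)+\ell)$. We fix $K$ so large that it can be absorbed on the left. In the last term we use $(1+r)\Lambda\leq\iota(1+r)^2+\Lambda^2/\iota$ with $\iota$ small, together with $g\leq C\zeta$, \eqref{M} and \eqref{lt}. We obtain
\[M(1)\leq C\ell+C\int_\R\Lambda^2(z')\sech\frac{z'-z}\ell\,dz'.\]
In view of \eqref{M}, the choice $a=z=0$ gives \eqref{sad1}. The choice $a>0$, $\ell=\ell_0$ gives \eqref{sad2} for small $a$, and hence for all $a>0$.
\end{proof}

\section{The fast motion}\label{s4}

\subsection{The effective energy}

Let $0<\ka<\infty$. After averaging over the direction of $u$, equations \eqref{dX} and \eqref{dr} lead, on the time scale $\e$, to the operator
\[rV+\frac1\ka\Q,\qquad \Q=2\beta r\,\partial_r^2+2(\beta-r)\,\partial_r,\]
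with $\beta=\beta_0(x)$. We parametrize an orbit of $V$ by its time $s$, so that $V=\partial_s$. Accordingly, let $\beta(s)$, $s\in\R$, be any continuous function with values in a compact subset of $(0,\infty)$. Then $(\ka r)^{-1}\Q$ generates the modulus of the planar diffusion
\begin{equation}\label{Z}
dZ_s=-\frac2\ka\frac{Z_s}{|Z_s|}\,ds+2\sqrt{\beta(s)/\ka}\;d\tilde w_s.
\end{equation}
The drift is bounded and monotone, so this equation is well posed. Girsanov's theorem and H\"older's inequality give
\begin{equation}\label{Z1}
\E_{s,z}|Z_t|^{-3/2}\leq C\,(1\wedge(t-s))^{-3/4},\qquad z\in\R^2,\quad t>s,
\end{equation}
and the same bound holds for any drift bounded by $2/\ka$.

We use Harris' theorem in the form proved in \cite{hm}. Suppose that a Markov kernel $P$ satisfies $P\mathsf V\leq\gamma\mathsf V+C$, with $\mathsf V\geq0$ and $\gamma<1$, and has a common minorant on a large enough sublevel set of $\mathsf V$. Then $P$ is a strict contraction for a weighted total variation distance, and the distance and the rate depend only on $\mathsf V$ and on the constants involved.

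For small $\theta$, the unit time kernels of \eqref{Z} satisfy these conditions uniformly in the initial time, with $\mathsf V=\exp(\theta\sqrt{1+|z|^2})$. Hence there is a solution defined for all $s\in\R$ with $\sup_s\E e^{\theta|Z_s|}<\infty$, and it is unique in law. We call it the {\em entire solution}, and $\Pro$, $\E$ without subscripts refer to it. Moreover,
\begin{equation}\label{Z2}
\|\Pro_{s,z}(Z_t\in\cdot)-\Pro(Z_t\in\cdot)\|_{TV}\leq Ce^{\theta|z|-c(t-s)}.
\end{equation}

\begin{Definition}\label{beta}
Let $\varphi_s$ be the flow of $V$. For $0<\ka<\infty$, let $Z$ be the entire solution of \eqref{Z} with $\beta(s)=\beta_0(\varphi_s(x))$. We set
\[\beta_\ka(x)=\Big(\E\frac1{|Z_0|}\Big)^{-1},\qquad\beta_\infty(x)=\lim_{t\to\infty}\frac1t\int_{-t}^0\beta_0(\varphi_s(x))\,ds.\]
Together with $\beta_0$, this defines $\beta_\ka$ for all $\ka\in[0,\infty]$.
\end{Definition}

By monotonicity of the drift, solutions of \eqref{Z} on bounded intervals depend continuously on $\beta$. With \eqref{Z1} and \eqref{Z2}, this shows that $\beta_\ka$ is continuous in $x$ for $\ka<\infty$. If $\beta$ is constant, the density of $Z_s$ is proportional to $e^{-|z|/\beta}$, and $\E|Z_s|^{-1}=1/\beta$. After the time change $ds'=\beta\,ds$, the one-dimensional comparison theorem applied to $|Z|$ therefore gives
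\begin{equation}\label{cmp}
\inf_s\beta_0(\varphi_s(x))\leq\beta_\ka(x)\leq\sup_s\beta_0(\varphi_s(x)).
\end{equation}
On a periodic orbit, $\E|Z_s|$ is periodic and has derivative $\frac2\ka(\beta_0/\beta_\ka-1)$. Hence
\begin{equation}\label{bal}
\oint(\beta_0-\beta_\ka)\,\frac{ds}{\beta_\ka}=0.
\end{equation}
Both \eqref{cmp} and \eqref{bal} are obvious for $\ka=0$ and $\ka=\infty$.

\subsection{The boundary layer equation}

Let $g(s)$ be continuous, with $0\leq g(s)\leq Ce^{-c|s|}$. We put
\[S_{s,t}=\int_s^t\frac{g(s')}{|Z_{s'}|}\,ds',\qquad S_t=S_{-\infty,t},\]
and denote by $\mathcal N$ an independent standard Gaussian variable. By \eqref{Z1}, we can split $\R$ into finitely many intervals on each of which this functional has arbitrarily small mean, uniformly in the initial condition. By Khasminskii's lemma, all exponential moments of $S_{s,t}$ are then bounded, uniformly in $s$, $t$ and the initial condition.

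We call a measure $\Phi$ on $\R$ {\em translation bounded} if $\sup_j\Phi([j,j+1])<\infty$.

\begin{Lemma}\label{rep}
Let $m(ds,dr,dy)$ be a measure on $\R\times(0,\infty)\times\R$ such that, for some $\theta>0$ and all $a>0$,
\begin{equation}\label{gr}
\sup_j\int e^{\theta r-a|s|}\one_{\{|y-j|\leq1\}}\,dm<\infty.
\end{equation}
Assume that for all $F\in C_c^\infty(\R^3)$
\begin{equation}\label{bl}
\int\mathcal BF\,dm=0,\qquad\mathcal B=r\,\partial_s+\frac1\ka\Q+\frac12g(s)\,\partial_y^2.
\end{equation}
Then there is a translation bounded measure $\Phi^-$ such that
\begin{equation}\label{rep1}
\int rF\,dm=\int_\R\Phi^-(dy)\int_\R\E F\big(s,|Z_s|,y+\sqrt{S_s}\,\mathcal N\big)\,ds,\qquad F\geq0.
\end{equation}
If $m$ is carried by $\{r=\beta(s)\}$ and \eqref{bl} is assumed only for $F=F(s,y)$, the same conclusion holds with $|Z_s|$ replaced by $\beta(s)$, also in the definition of $S$.
\end{Lemma}

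\begin{proof}
By \eqref{gr} and truncation, \eqref{bl} extends to functions of class $C^{1,2}$ with compact support in $s$ which are $O(e^{-|y|})$ together with their derivatives. Put $\chi^n(s)=\chi(-s-n)$ and $\Phi_n(\phi)=\int r\,(\chi^n)'(s)\phi(y)\,dm$. Testing with $(\chi^{n'}-\chi^n)\phi$, we get
\begin{equation}\label{flux}
|\Phi_{n'}(\phi)-\Phi_n(\phi)|\leq\frac12\int|\chi^{n'}-\chi^n|\,g\,|\phi''|\,dm.
\end{equation}
So the measures $\Phi_n$ are uniformly translation bounded and have a vague limit $\Phi^-$ as $n\to\infty$.

Take $F\in C_c^\infty(\R\times(0,\infty)\times\R)$ and define, for $|z|=r$,
\[\Psi(s,r,y)=\E_{s,z}\int_s^\infty F\big(t,|Z_t|,y+\sqrt{S_{s,t}}\,\mathcal N\big)\,dt.\]
We claim that, for large $n$,
\begin{equation}\label{dual}
\int rF\,dm=\int r\,(\chi^n)'\,\Psi\,dm.
\end{equation}
To prove this, replace $|Z|$ by $(|Z|^2+\iota_1^2)^{1/2}$ in the drift of \eqref{Z}, and by $(|Z|^2+\iota_2^2)^{1/2}$ in $S$. The coefficients become smooth in $z$, with bounded derivatives. The corresponding function $\tilde\Psi$ is a classical solution of the backward Kolmogorov equation and is radial in $z$. Thus
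\[\mathcal B\tilde\Psi=-rF+\frac{2r}\ka\Big(\frac r{\sqrt{r^2+\iota_1^2}}-1\Big)\partial_r\tilde\Psi+\frac g2\Big(1-\frac r{\sqrt{r^2+\iota_2^2}}\Big)\partial_y^2\tilde\Psi.\]
By the exponential moments of $S$, the function $\tilde\Psi$ and its derivatives are $O(e^{-2|y|})$ on bounded intervals of $s$. For $\tilde\Psi$ and $\partial_y^2\tilde\Psi$ the bound is uniform in $\iota_1$ and $\iota_2$. For $\partial_r\tilde\Psi$ it is uniform in $\iota_1$, because the regularized drift is the negative gradient of a convex function, so that the flow is $1$-Lipschitz. Convexity also gives $\frac d{ds}|Z-\tilde Z|^2\leq C\iota_1$ for the regularized process $\tilde Z$. We test \eqref{bl} with $\chi^n\tilde\Psi$ and let first $\iota_1\to0$ and then $\iota_2\to0$. Dominated convergence gives \eqref{dual}.

Let $\bar\Psi(y)$ be the inner integral in \eqref{rep1}, and let $s\to-\infty$. Replacing $S_{s,t}$ in $\Psi$ and $S_t$ in $\bar\Psi$ by $S_{s/2,t}$ produces an error $O(e^{-c|s|})$, by \eqref{Z1}. Applying \eqref{Z2} at time $s/2$, we then obtain $|\Psi-\bar\Psi|\leq Ce^{\theta r-c|s|}$, after decreasing $\theta$ if necessary. Both functions are $O(e^{-2|y|})$, so that
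\[|\Psi-\bar\Psi|\leq Ce^{\theta r/2-c|s|/2-|y|}.\]
By \eqref{gr}, the right side of \eqref{dual} converges to $\Phi^-(\bar\Psi)$, which proves \eqref{rep1}. For the last statement the proof is the same; in that case $\Psi$ does not depend on $r$ and needs no regularization.
\end{proof}

Thus $\Phi^-$ is the flux entering at $s=-\infty$. The flux $\Phi^+$ leaving at $s=+\infty$ is the convolution of $\Phi^-$ with the law of $\sqrt{S_\infty}\,\mathcal N$. Suppose that $g>0$. Then $S_\infty\geq c/\int_0^1|Z_s|\,ds$, so that $\E S_\infty^{-1/2}<\infty$. Hence this law has a bounded, positive, even, unimodal density with finite moments of all orders.

\begin{Lemma}\label{liou}
Let $p_1,p_2$ be two densities with these properties. Let $\Phi_i^\pm$, $i=1,2$, be translation bounded measures such that
\begin{equation}\label{match}
\Phi_i^+=\Phi_i^-*p_i,\qquad\Phi_i^-=\one_{\{y<0\}}\Phi_i^++\one_{\{y>0\}}\Phi_{3-i}^+.
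\end{equation}
Then all four measures are the same multiple of the Lebesgue measure.
\end{Lemma}

\begin{proof}
The density $f(i,y)=\int p_i(y-y')\,\Phi_i^-(dy')$ of $\Phi_i^+$ is bounded. By \eqref{match}, it is harmonic for the following Markov chain on $\{1,2\}\times\R$: add to $y$ an increment $\Delta$ with density $p_i$, and change $i$ if the result is positive. For large $|y|$,
\[\E|y+\Delta|^{1/2}=|y|^{1/2}\Big(1-\frac{\E\Delta^2}{8y^2}+O(|y|^{-3})\Big)\leq|y|^{1/2}.\]
So, for some $K$, the process $|y_n|^{1/2}$ stopped when $y_n$ enters $[-K,K]$ is a supermartingale, and it converges. The increments of $|y_n|$ do not tend to zero, so the chain enters $\{|y|\leq K\}$ almost surely. By optional stopping, the oscillation of $f$ equals its oscillation on this set.

On the same set, the two-step transition probabilities have a common minorant. Indeed, the first step can lead to $i=1$ and $|y|\leq2$, and the second to $\{1\}\times[-2,-1]$ with a density bounded from below. Hence $\operatorname{osc}f\leq(1-c)\operatorname{osc}f$, and $f$ is constant.
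\end{proof}

\section{The averaging limit}\label{s5}

\subsection{Some notations and the limiting operator}

The graph $\Gamma$ has an interior vertex for each saddle of $\la$ and an exterior vertex for each local extremum. A further exterior vertex $O_\infty$ compactifies the unbounded edge. On each edge $I_j$ we use the coordinate $z=\la(x)$, and $\Gamma\setminus\{O_\infty\}$ carries the corresponding path distance. We denote by $C_j(z)$ the level curve lying over $(z,j)$. If $I_j$ ends at the interior vertex $O_k$, we write $I_j\sim O_k$, and we denote by $C_{kj}$ the part of the separatrix $\Pi^{-1}(O_k)$ to which the curves $C_j(z)$ converge.

Along the orbits of $V$ we have $ds=\la^2|\nabla\la|^{-1}dl$, where $dl$ is arc length. Let $\pi^\ka_{z,j}$ be the probability measure on $C_j(z)$ proportional to $ds/\beta_\ka$, and set
\begin{equation}\label{coef}
\alpha_j^\ka(z)=\int g\,d\pi^\ka_{z,j},\qquad\gamma_j^\ka(z)=\int\big(\mathcal G\la+(\beta_0-\beta_\ka)\Upsilon\big)\,d\pi^\ka_{z,j},\qquad\rho^\ka_{kj}=\oint_{C_{kj}}\frac g{\beta_\ka}\,ds.
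\end{equation}

\begin{Definition}\label{L}
In the interior of $I_j$ we put $L^\ka f=\frac12\alpha_j^\ka f''+\gamma_j^\ka f'$. The domain $D(L^\ka)$ consists of the functions $f\in C(\Gamma)$, of class $C^2$ inside the edges, for which $L^\ka f$ extends continuously to $\Gamma$ and
\begin{equation}\label{glue}
\sum_{j:\,I_j\sim O_k}\pm\rho^\ka_{kj}\,f_j'(O_k)=0
\end{equation}
at each interior vertex. Here $f_j'$ is the derivative in $z$ along $I_j$, and the sign is that of $z-\la(O_k)$ on $I_j$.
\end{Definition}

Inside the edges the coefficients are continuous and $\alpha_j^\ka>0$. They are bounded on all of $\Gamma$, by \eqref{cmp} and because $|b|$, $|\si|$ and $|\nabla\la|$ are $O(\sqrt\la)$. In particular, $O_\infty$ is inaccessible.

Let $d$ be the distance to a given finite vertex. Near an interior vertex, $\alpha_j^\ka$ is comparable to $1/|\log d|$. So the scale density has a finite positive limit, and the speed density is $O(|\log d|)$. Near the vertex of an extremum $x_0$, \eqref{cmp} and Taylor's formula give
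\[\alpha_j^\ka=|\bar\alpha|\,d\,(1+O(\sqrt d)),\qquad\gamma_j^\ka=\bar\alpha/2+O(\sqrt d),\qquad\bar\alpha=\Tr[\Sigma\Sigma^\star D^2\la](x_0)\neq0.\]
So the scale density is comparable to $1/d$, the speed density is comparable to $1$, and the vertex is inaccessible. Integrating $L^\ka f$ against the speed measure, and using that $f$ is bounded, we find for $f\in D(L^\ka)$
\begin{equation}\label{dom}
f'=O(1),\qquad f''=\begin{cases}O(|\log d|)&\text{near an interior vertex,}\\O(1/d)&\text{near the vertex of an extremum.}\end{cases}
\end{equation}

We use the following result \cite[Theorem 8.2.1]{fw}. On a finite graph, suppose that scale and speed are finite at the interior vertices, that the exterior vertices are inaccessible, and that the gluing constants are positive. Then the operator defined as above generates a strong Markov process with continuous paths. We call $Y^\ka$ the process generated by $L^\ka$ and started at $\Pi(q_0)$. By \cite[Theorem 4.4.1]{ek}, it is the only solution of the corresponding martingale problem.

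\subsection{The motion inside the edges}

Fix $0\leq t_1\leq t_2\leq T$ and $\mathcal F_{t_1}$-measurable random variables $0\leq\vartheta_\e\leq1$, and set
\[\M[\Theta]=\E\Big(\vartheta_\e\int_{t_1\wedge\tau}^{t_2\wedge\tau}\Theta(t)\,dt\Big).\]
For the It\^o processes considered below,
\begin{equation}\label{test}
|\M[\A\Theta]|\leq2\sup|\Theta|.
\end{equation}
We pass to subsequences of $\e\to0$ without further mention. By \eqref{en1}, the measures $F\mapsto\M[F(X,u)]$ converge to a measure $\mathfrak m$ carried by $\{r>0\}$, and the convergence holds for continuous $F$ of polynomial growth.

\begin{Lemma}\label{bulk}
The measure $\mathfrak m$ is invariant under rotations of $u$ and gives no mass to the preimages of the vertices. Under $\mathfrak m$, the conditional law of $x$ given $\Pi(x)=(z,j)$ is $\pi^\ka_{z,j}$, and the conditional mean of $r$ given $x$ is $\beta_\ka(x)$.
\end{Lemma}

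\begin{proof}
For $F\in C_c^\infty(\R^4)$ we have $\mu\A F(X,u)=\la\Rot F+o(1)$. Rotation invariance follows from \eqref{test}.

The separatrices have no mass, by \eqref{sad1}. Near an extremum $x_0$, apply \eqref{test} to $\iota F((\la(X)-\la(x_0))/\iota)$, extended by zero, where $F\in C_c^\infty(\R)$ and $F'(0)=1$. Let $\e\to0$ and then $\iota\to0$. Since $g\leq C|\la-\la(x_0)|$ near $x_0$, dominated convergence gives $\bar\alpha\,\mathfrak m(x=x_0)=0$.

Next, apply \eqref{test} to $\e F(X,r)$ and use \eqref{dX}, \eqref{dr} and $[|\si^\star u|^2]=4\beta_0r$. For $\ka\in(0,\infty]$ we obtain
\begin{equation}\label{stat}
\int\big(r\,VF+\ka^{-1}\Q F\big)\,d\mathfrak m=0.
\end{equation}
For $\ka=0$ we obtain $\int r\,VF\,d\mathfrak m=0$ when $F=F(x)$. Applying \eqref{test} to $\delta^2rF(X)=O(\delta)$, we also get
\begin{equation}\label{stat2}
\int(\beta_0-r)F(x)\,d\mathfrak m=0,\qquad\text{if }\ka=0\text{ or }VF=0.
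\end{equation}
Test functions may be multiplied by smooth functions of $\Pi(x)$ supported inside an edge. So these identities hold for the conditional measure on almost every level curve.

If $\ka=0$, then \eqref{stat2} shows that the conditional mean of $r$ is $\beta_0(x)$. The law of $x$ is then invariant for $\beta_0V$, and hence proportional to $ds/\beta_0$.

If $\ka=\infty$, then \eqref{stat} and $r>0$ show that $x$ is independent of $r$, with law proportional to $ds$. By \eqref{stat2}, the mean of $r$ is $\beta_\infty$.

If $0<\ka<\infty$, lift the conditional measure to a periodic measure $\tilde m(ds,dr)$ and take its product with the unit mass at $y=0$. Lemma \ref{rep}, with $g=0$, shows that $r\,\tilde m$ is proportional to $ds\,\Pro(|Z_s|\in dr)$. Both statements follow from Definition \ref{beta}.
\end{proof}

\subsection{The gluing conditions}

Let $x_0$ be a saddle point, $O_k=\Pi(x_0)$ and $h=\la(X)-\la(x_0)$. When $\ka=\infty$, the width of the boundary layer depends on the energy. We therefore define
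\[y=\frac h\ell,\qquad\ell=\begin{cases}\sqrt\e&\text{if }\ka<\infty,\\\sqrt{\e/(r+\iota_\e^2)}&\text{if }\ka=\infty,\end{cases}\qquad\iota_\e=\ka_\e^{-1/8}.\]
In both cases $\ell\leq\ell_0$. Let $F(x,y)$ be smooth. Suppose that on each of the half-lines $\pm y\geq C$ it is a constant multiple of $y$, possibly zero. It\^o's formula gives
\begin{equation}\label{ito}
\A\big(\ell F(X,y)\big)=\frac{1+o(1)}\ell\,\frac{r\ell^2}\e\,VF+\frac{1+o(1)}{2\ell}\,g\,\partial_y^2F+\partial_yF\,\A h+\mathcal E,
\end{equation}
and we claim that $\E\int_0^\tau|\mathcal E|\,dt\to0$.

Indeed, the terms of $\mathcal E$ which do not involve $d\ell$ are $O(1+r)\one_{\{|h|\leq C\ell_0\}}$, and \eqref{sad1} applies. If $\ka=\infty$, the drift and the squared diffusion coefficient of $d\ell/\ell$ are $O((\delta\iota_\e)^{-2})$, by \eqref{dr}. The function $\ell F(x,h/\ell)$ depends on $\ell$ only where $|y|\leq C$. So, with $\bar\ell=\sqrt\e/\iota_\e=o(\delta)$, the terms involving $d\ell$ are bounded by
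\[C\Big(\frac{\bar\ell}{\delta^2\iota_\e^2}+\frac{\sqrt g}{\delta\iota_\e}\Big)\one_{\{|h|\leq C\bar\ell\}}.\]
By \eqref{sad1} at the scale $\delta$, the first of these contributes at most $C\bar\ell\delta^{-1}\iota_\e^{-2}\log^2\delta\leq C\iota_\e\log^2\e$. By \eqref{lt} and the Cauchy-Schwarz inequality, the second contributes at most $C(\iota_\e\log^2\e)^{1/2}$. Both bounds tend to zero by Hypothesis \ref{H2}.

\begin{Lemma}\label{layer}
Along a subsequence, there is $c_*\geq0$ with the following property. If $I_j\sim O_k$, and $\phi\in C_c^\infty(\R)$ is supported in the open half-line having the sign of $h$ on $I_j$, then
\[\M\big[\ell^{-1}g(X)\,\phi(y)\,\one_{\{\Pi(X)\in I_j\}}\big]\to c_*\,\rho^\ka_{kj}\int_\R\phi\,dy.\]
\end{Lemma}

\begin{proof}
Let $m_\e$ be the measure $F\mapsto\M[\ell^{-1}F(X,\hat r,y)]$, where $\hat r=r$ if $\ka<\infty$ and $\hat r=1$ if $\ka=\infty$.

{\em Step 1: approximate stationarity.} We show that
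\begin{equation}\label{mb}
\sup_n\ \limsup_{\e\to0}\int g\,\one_{\{|y-n|\leq2\}}\,dm_\e<\infty,
\end{equation}
and that, for smooth compactly supported $F(x,y)$ with $|VF|\leq Cg$,
\begin{equation}\label{as}
\int\Big(\hat r\,VF+\frac12g\,\partial_y^2F\Big)\,dm_\e\to0.
\end{equation}
For $\ka<\infty$, both follow from \eqref{sad1}, \eqref{sad2}, \eqref{test} and \eqref{ito}.

Let $\ka=\infty$. To get \eqref{mb}, use \eqref{test} and \eqref{ito} with an even convex function $F(y)$ which equals $|y|$ for large $|y|$ and has $F''\geq c$ on $[n-2,n+2]$, with $c$ independent of $n$. Here $|F'|\leq1$ and $\ell F(y)=|h|+o(1)$.

For \eqref{as}, note that $r\ell^2/\e=1+o(1)$ on $\{r\geq\iota_\e\}$. So it is enough to prove that
\begin{equation}\label{low}
\E\int_0^\tau\ell^{-1}g\,\one_{\{|y|\leq C,\ r\leq\iota_\e\}}\,dt\to0.
\end{equation}
Put $\ell'=\delta\sqrt{\iota_\e}$. For $|z|\leq\delta$, apply the It\^o-Tanaka formula to $\ell'\chi(r/\iota_\e)\,e^{-|h-z|/\ell'}$. The singular term is $-\chi(r/\iota_\e)\,dL^z$, and the drift is $O(1/\ell')\one_{\{r\leq2\iota_\e\}}\sech(h/\delta)$. By \eqref{sad1},
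\[\E\int_0^\tau\one_{\{r\leq\iota_\e\}}\,dL^z\leq C\big(\delta+\iota_\e^{\nu-1/2}\log^2\e\big).\]
On the set appearing in \eqref{low} we have $|h|\leq\delta$ and $\ell^{-1}\leq C(|h|+\sqrt\e)^{-1}$. By the occupation times formula, the expectation in \eqref{low} is at most $C|\log\e|$ times the last bound. This tends to zero, by Hypothesis \ref{H2} and because $\nu>1/2$.

{\em Step 2: no mass at the saddle.} The separatrix consists of $x_0$ and two homoclinic loops. Near the loops, $m_\e$ converges vaguely to a measure $m$ carried by them. By \eqref{sad2}, no mass escapes to $\hat r=0$, and polynomials in $\hat r$ are uniformly integrable. We claim that, for $0\leq\phi\in C_c^\infty(\R)$,
\begin{equation}\label{nc}
\lim_{\varrho\to0}\ \limsup_{\e\to0}\int_{\{|\xi|\leq\varrho\}}g\,\phi(y)\,dm_\e=0.
\end{equation}
For $\ka<\infty$ this follows from \eqref{sad2} with $a=1$. For $\ka=\infty$, take $F=(\xi_1^2-\xi_2^2)\chi_\varrho\phi$ in \eqref{as}. Since $V(\xi_1^2-\xi_2^2)=2\omega|\xi|^2$, the upper limit in \eqref{nc} is at most
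\[C\int_{\{\varrho\leq|\xi|\leq2\varrho\}}g\phi\,dm+C\varrho^2.\]
This tends to zero, because $\int g\phi\,dm<\infty$ by \eqref{mb}.

{\em Step 3: the equation on a loop.} Parametrize loop $i$ by $s\in\R$, and let $m_i$ be the restriction of $m$ to it. Along the loop, $g>0$ and $ce^{-C|s|}\leq|x-x_0|\leq Ce^{-c|s|}$. We check that Lemma \ref{rep} applies. For $\ka<\infty$, condition \eqref{gr} follows from \eqref{sad2}.

If $0<\ka<\infty$, we keep track of $u$ as well. Applying \eqref{test} to $\mu\e^{-1/2}F(X,u,y)$ shows that the limit is invariant under rotations of $u$. For $F(x,r,y)$ with compact support near the loop and away from $x_0$,
\begin{align*}
\e\A F={}&r\,VF+\frac1\ka\Big(2(\beta_0-r)\partial_rF+\frac12|\si^\star u|^2\partial_r^2F\Big)+\frac12g\,\partial_y^2F\\
&+\ka^{-1/2}\langle\si^\star u,\Sigma^\star\nabla\la\rangle\,\partial_r\partial_yF+o(1).
\end{align*}
The mean over rotations of the right side is $\mathcal BF+o(1)$. So \eqref{test}, applied to $\sqrt\e F$, gives \eqref{bl}.

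If $\ka=0$, apply \eqref{test} to $\delta^2\e^{-1/2}rF(X,y)=O(\sqrt{\ka_\e})$. This gives $\int(\beta_0-r)F(x,y)\,dm_i=0$. Below we only integrate functions that are affine in $r$, so we may replace the coordinate $r$ by $\beta_0(x)$. By \eqref{as}, the last statement of Lemma \ref{rep} then applies.

If $\ka=\infty$, the same statement applies with $\beta=1$. In this case \eqref{mb} bounds $m_i$ on bounded intervals of $s$, uniformly over unit intervals of $y$. Inequality \eqref{flux}, which here involves only compactly supported test functions, makes the bound uniform in $s$. This gives \eqref{gr}.

In all cases we obtain \eqref{rep1}, with fluxes $\Phi_i^-$ and $\Phi_i^+=\Phi_i^-*p_i$.

{\em Step 4: matching.} Two of the edges at $O_k$, say $I_1$ and $I_2$, border only loop $1$ and only loop $2$, respectively. The third edge $I_0$ borders both, so that $\rho^\ka_{k0}=\rho^\ka_{k1}+\rho^\ka_{k2}$. Changing the sign of $y$ if necessary, we may assume that $y>0$ on $I_0$ and $y<0$ on $I_1$ and $I_2$.

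Take $F=\chi_\varrho\phi(y)$ in \eqref{as}, and let $\e\to0$ and then $\varrho\to0$. By \eqref{rep1} and \eqref{nc},
\[\Phi_1^-+\Phi_2^-=\Phi_1^++\Phi_2^+.\]
In particular, the measures $\Phi_i^-$ have no atom at $0$.

Now let $\phi$ be supported in an open half-line $\pm y>0$, and multiply $F$ by the indicator of one of the two quadrants of the Morse chart in which $y$ has that sign. The resulting function of $(X,r)$ is still smooth, so \eqref{as} remains valid. The quadrant is bounded by the end of a loop $i$ and the beginning of a loop $i'$, and the same passage to the limit gives $\Phi_i^+(\phi)=\Phi_{i'}^-(\phi)$. We have $i'=i$ in the quadrants of $I_1$ and $I_2$, and $i'\neq i$ in those of $I_0$. This proves \eqref{match}.

By Lemma \ref{liou}, $\Phi_1^-=\Phi_2^-=c_*\,dy$. Then \eqref{rep1} gives $\int g\phi\,dm_i=c_*\rho^\ka_{ki}\int\phi\,dy$. When $\ka=\infty$, we use here that $\beta_\infty=\beta_0(x_0)$ on both loops, and absorb this factor in $c_*$. Together with \eqref{nc}, this proves the lemma.
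\end{proof}

\subsection{The limit of $\Pi(q_{\mu,\e})$}

\begin{Theorem}\label{main}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $q_0,p_0\in\R^2$ and $T>0$. Then, as $\e\to0$, the process $\Pi(q_{\mu(\e),\e})$ converges weakly in $C([0,T];\Gamma)$ to the Markov process $Y^\ka$ generated by the operator $(L^\ka,D(L^\ka))$ of Definition \ref{L}.
\end{Theorem}

\begin{proof}
Let $\mathcal C$ be the class of continuous functions on $\Gamma\setminus\{O_\infty\}$ which are $C^2$ inside the edges, are affine in $z$ on each edge near each finite vertex, and satisfy \eqref{glue}. For $f\in\mathcal C$ we put $L^\ka f=0$ at the vertices. We first show that
\begin{equation}\label{mp}
\E\Big(\vartheta_\e\big(f(\Pi X(t_2\wedge\tau))-f(\Pi X(t_1\wedge\tau))\big)\Big)-\M[L^\ka f(\Pi X)]\to0.
\end{equation}
It is enough to prove this along subsequences for which Lemmas \ref{bulk} and \ref{layer} hold.

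Let $F$ be smooth, with $F(y)=0$ for $|y|\leq1$ and $F(y)=y$ for $|y|\geq2$. When $\Pi X\in I_j$ is close to an interior vertex $O_k$, replace $f(\Pi X)=f(O_k)+f_j'(O_k)\,h$ by
\[f(O_k)+f_j'(O_k)\,\ell F(y).\]
This defines an It\^o process $\Theta=f(\Pi X)+o(1)$, which differs from $f(\Pi X)$ only in the layers $\{|y|\leq2\}$. The integral of $F''$ over the half-line $\pm y>0$ is $\pm1$. So, by \eqref{ito}, \eqref{sad1} and Lemma \ref{layer}, the contribution of the layer at $O_k$ to $\M[\A\Theta]$ converges to
\[\frac{c_*}2\sum_{j:\,I_j\sim O_k}\pm\rho^\ka_{kj}\,f_j'(O_k)=0.\]
Outside the layers, $\A\Theta=f'J+\frac12f''g+o(1)(1+r)$. By Lemma \ref{bulk} and \eqref{J}, the contribution of this region converges to
\[\int\Big(f'\big(\mathcal G\la+(\beta_0-\beta_\ka)(\Upsilon+\Upsilon_0)\big)+\frac12f''g\Big)\,d\mathfrak m.\]
The function $\Upsilon_0$ is constant on level curves, so it drops out by \eqref{bal}. What remains is $\int(L^\ka f)\circ\Pi\,d\mathfrak m=\lim\M[L^\ka f(\Pi X)]$. This proves \eqref{mp}.

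The function $f=z$ belongs to $\mathcal C$. Taking $t_1=0$, $t_2=T$ and $\vartheta_\e=1$ in \eqref{mp}, and using the last statement of Lemma \ref{en}, we get
\begin{equation}\label{cc}
\limsup_{\e\to0}\Pro(\tau<T)\leq\frac{\la(q_0)+T\sup|\gamma^\ka|}R.
\end{equation}
The process $\la(X(\cdot\wedge\tau))$ has a bounded diffusion coefficient, and its drift is bounded in $L^2(d\Pro\,dt)$ by \eqref{en1}. Hence its laws are tight. If the oscillation of $\la$ along a path is smaller than the gaps between critical values, the projection of the path meets at most one vertex, and its diameter is at most twice that oscillation. Since $X=q+o(1)$ and $R$ is arbitrary in \eqref{cc}, the laws of $\Pi(q_{\mu,\e})$ are tight.

Let $Y$ be a limit point. By Lemma \ref{bulk} and \eqref{cc}, it spends no time at the vertices. Let $f\in\mathcal C$ be constant near $O_\infty$, and take for $\vartheta_\e$ a continuous functional of the path of $\Pi(q_{\mu,\e})$ up to time $t_1$. Letting $\e\to0$ in \eqref{mp} and then $R\to\infty$, we find that
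\begin{equation}\label{mart}
f(Y_t)-\int_0^tL^\ka f(Y_s)\,ds
\end{equation}
is a martingale. By localization, this holds for every $f\in\mathcal C$ such that $f$ and $L^\ka f$ are bounded.

Finally, let $f\in D(L^\ka)$. Near each finite vertex, replace $f$ by $f_n=f-\chi(nd)(f-\bar f)$. Here $\bar f$ is the first order Taylor polynomial of $f$ on each edge if the vertex is interior, and the value of $f$ at the vertex otherwise. Then $f_n\in\mathcal C$ and $f_n\to f$ uniformly. By \eqref{dom} and the behavior of $\alpha_j^\ka$ at the vertices, $L^\ka f_n\to L^\ka f$ boundedly and pointwise off the vertices. So \eqref{mart} is a martingale for all $f\in D(L^\ka)$, and $Y$ has the law of $Y^\ka$.
\end{proof}

\begin{Remark}
{\em The operator $L^0$ is the one obtained in \cite{cwz}, up to a sign misprint in the arXiv version: $(\la A+\e I)^{-1}$ tends to $-A/\la$, and not to $A/\la$. Choosing $\mu(\e)\leq\e^3$ so small that $q_{\mu(\e),\e}-q_\e\to0$, we recover the main theorem of \cite{cwz} for coefficients that also satisfy Hypothesis \ref{H1}. If $\beta_0$ is constant along the level curves, then $\beta_\ka=\beta_0$ by \eqref{cmp}, and all the processes $Y^\ka$ coincide.}
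\end{Remark}

We conclude by showing that neither of the exponents $2$ and $1$ can be improved.

\begin{Proposition}
\begin{enumerate}
\item For every $\ka\in(0,\infty]$ there are coefficients satisfying Hypothesis \ref{H1} for which $Y^\ka$ and $Y^0$ have different diffusion coefficients.
\item Assume Hypothesis \ref{H1}, and suppose that $\la(q_0)$ is not a critical value. If $\mu\to0$ and $0\leq\e\leq C\mu$, then the laws of $\la(q_{\mu,\e})$ are not tight in $C([0,T])$.
\end{enumerate}
\end{Proposition}

\begin{proof}
1. Take $\la=1+|x|^2$ and $\si=\sqrt{2\beta_0}\,I$, with $\beta_0$ not constant on the circle $\{\la=z\}$. Then
\[\alpha^\ka(z)=\frac{8(z-1)}{z^2}\int\beta_0\,d\pi^\ka_z.\]
The integral is the harmonic mean of $\beta_0$ on the circle for $\ka=0$, and its arithmetic mean for $\ka=\infty$. So $\alpha^0(z)<\alpha^\infty(z)$.

For $0<\ka<\infty$, the probability measures proportional to $r^{-1}ds\,\Pro(|Z_s|\in dr)$ satisfy \eqref{stat}, by It\^o's formula. They are tight, by \eqref{cmp}. As $\ka\to\infty$, every limit point annihilates $r\,VF(x,r)$ and $\Q F(r)$. The choice $F(r)=\iota F_0(r/\iota)$, with $F_0\in C_c^\infty(\R)$, $F_0'(0)=1$ and $\iota\to0$, excludes mass at $r=0$. Hence $\pi^\ka_z\to\pi^\infty_z$. By scaling in \eqref{Z}, multiplying $\beta_0$ by a constant $K$ turns $\pi^\ka_z$ into $\pi^{K\ka}_z$. So, for a given $\ka>0$, it is enough to take $K$ large.

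2. Choose a band $\{|\la-\la(q_0)|\leq c\}$ without critical points. Let $\tau'$ be the first time at which $q$ leaves the band or $|v|=\varrho$. For small $\varrho$ we have $\A|v|^2\geq c$ before $\tau'$, so that $\E\tau'\leq C\varrho^2$. If the laws were tight, we could fix $\varrho$ arbitrarily small with $\Pro(\tau'<T/2,\ |v(\tau')|=\varrho)\geq1/2$ for all small $\mu$.

During the next time interval of length $2\pi\mu/\inf\la$, the pair $(q,v)$ follows the flow of $\D/\mu$, up to an error which tends to zero in probability. Along this flow, $q$ describes a full circle of radius $\varrho/\la(q(\tau'))$, up to $O(\varrho^2)$. Therefore, with probability at least $1/4$, the process $\la(q)$ oscillates by at least $c\varrho$ in a time $O(\mu)$. This contradicts tightness.
\end{proof}

\end{document}
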